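\documentclass{ws-procs9x6}
\usepackage{amsmath,amssymb}
\begin{document}

\title{CAUSALITY BOUNDS ON PHASE TRANSITION DYNAMICS:\\
HOW FEW TOPOLOGICAL DEFECTS CAN A QUENCH LEAVE BEHIND?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kibble-Zurek mechanism (KZM) predicts about one topological defect per causally connected domain. Beyond kinks and solvable models, this estimate has relied on assumptions about how domains merge. We prove it as a lower bound. For an $N$-component order parameter, any symmetric dynamics with causal horizon $R$ leaves a density of at least $c_NR^{-N}$ defects of codimension $N$, and this power is optimal. Classically, a defect forms with probability at least $2^{-N}$, so no local rule improves on the geodesic rule. Entanglement can violate this bound, but every quantum evolution obeys one with $\sin^2(\pi/2^{N+1})$ in its place. For the nonlinear stochastic Ginzburg-Landau equation we obtain the KZM power of the quench time as a rigorous lower bound, up to logarithms. We also prove the square-root law for winding numbers as an inequality, and show that monopoles can be avoided entirely when the symmetry acts on spinors.
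\end{abstract}

\bodymatter

\section{Introduction}

This paper asks how far the density of defects can be lowered by any local means when a symmetry is broken in a finite time. The Kibble-Zurek mechanism\cite{Kibble,Zurek} (KZM) suggests the answer: regions that cannot communicate choose their vacua independently, and a defect appears wherever the choices clash. The resulting scaling law is the main prediction reviewed by del Campo and Zurek,\cite{dCZ} who present it as an order-of-magnitude estimate.

The law has been derived exactly for free-fermion chains,\cite{Dziarmaga} and within Gaussian approximations for Ginzburg-Landau models.\cite{Lythe,Rivers} It has been extended to the full counting statistics\cite{dC18,GMC} and to counterdiabatic driving of solvable chains.\cite{DRZ,GdC} For vortices and monopoles, the step from domains to defects is usually made with the {\it geodesic rule}, which joins neighboring domains by the shortest path in the vacuum manifold.\cite{Kibble,VV} This rule is an assumption about the dynamics, and its validity is still under discussion.\cite{RS,DM,Kalo} It says nothing about protocols designed to remove defects.

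Model-independent bounds are available for kinks. A symmetric local evolution cannot correlate distant spins,\cite{BHV} and this limits the kink density reached by circuits of a given depth.\cite{MFS,BKKT} The argument does not extend to vortices or monopoles, because a field can have no long-range order and no zeros. A related body of work shows that anomalous symmetries exclude short-range entanglement,\cite{ElseNayak,LCW,KLXHC,HKP} and that the absence of defects is itself a symmetry that can be anomalous.\cite{Else,Pace} Circuit depth has also been bounded in terms of energy density for the toric code.\cite{TK} To our knowledge, none of these works bounds the density of vortices or monopoles left by a general quench.

We prove such bounds in every codimension, for classical and quantum systems. Sections \ref{secCl} and \ref{secGL} treat classical dynamics and derive the KZM exponent for a nonlinear model. Sections \ref{secQ} and \ref{secLoop} treat quantum dynamics. Section \ref{secMono} shows that Kibble's conclusion can fail if the hypothesis on the symmetry is weakened.

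\section{The Kibble-Zurek mechanism and the causal horizon}

Consider an order parameter $\phi\in\mathbb{R}^N$ in $D\geq N$ dimensions, with vacuum manifold $S^{N-1}$. Its zeros are walls, vortices or monopoles for $N=1,2,3$. We count them in an $N$-dimensional coordinate plane, and denote by $n$ their mean number per unit volume of that plane. For a quench $\varepsilon(t)=t/\tau_Q$ through a critical point with exponents $\nu$ and $z$, the KZM gives, in microscopic units,
\begin{equation}
\hat t\sim\tau_Q^{\frac{z\nu}{1+z\nu}},\qquad
\hat\xi\sim\tau_Q^{\frac{\nu}{1+z\nu}},\qquad
n\sim\hat\xi^{-N}.
\label{kzm}
\end{equation}

We say that a process has {\it horizon} $R$ if it starts from uncorrelated degrees of freedom, and the final field at a point depends only on those within distance $R$. The process includes the preparation of the initial state. It may also include any local smoothing or annihilation of close pairs performed before the count. Equation (\ref{kzm}) then contains two claims: that $R$ is of order $\hat\xi$, and that $n$ is of order $R^{-N}$. We prove $n\gtrsim R^{-N}$ in general, and bound $R$ where the dynamics allows it.

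If $\phi$ does not vanish on the boundary of a region, the {\it charge} $q$ of that region is the degree of $\phi/|\phi|$ on the boundary. Charges are additive, and are unchanged by deformations that create no zero on the boundary. Lattice fields are interpolated linearly on the standard triangulation, which divides each unit $N$-cube into $N!$ simplices. A lattice simplex with no zero on its boundary has $q=\pm1$ if it contains a zero, and $q=0$ otherwise. Below, $c$ and $C$ denote positive constants whose values may change from line to line.

\section{Defect formation without the geodesic rule}\label{secCl}

A classical process is specified by independent random inputs $\omega=(\omega_1,\omega_2,\dots)$, such as the initial data and noise history of each site. Each input carries an involution $\omega_j\mapsto\bar\omega_j$ that preserves its distribution. The final field $\phi(x;\omega)$ is continuous in $x$, and the symmetry of the dynamics is expressed by
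\begin{equation}
\phi(x;\bar\omega)=-\phi(x;\omega).
\label{odd}
\end{equation}
We assume nothing else about the equations of motion.

\begin{theorem}\label{thCl}
Let $S$ be an $N$-simplex with vertices $v_0,\dots,v_N$, and let $F_i$ be the facet opposite $v_i$. Suppose that the inputs can be divided into classes $0,\dots,N$ such that the field on $F_i$ does not depend on class $i$. Then, with probability at least $2^{-N}$, either $\phi$ vanishes on $\partial S$ or $S$ has odd charge. In both cases $S$ contains a zero.
\end{theorem}

\begin{proof}
For $s\in\{\pm\}^{N+1}$, let $\omega^s$ be obtained from $\omega$ by applying the involution to every class $i$ with $s_i=-$. On the sphere $\{y\in\mathbb{R}^{N+1}:\sum_i|y_i|=1\}$ define
\begin{equation}
\Phi(y)=\phi\Big(\sum_i|y_i|v_i\,;\,\omega^s\Big),\qquad s_i={\rm sgn}\,y_i .
\end{equation}
If $y_i=0$, the spatial point lies in $F_i$ and the choice of $s_i$ is immaterial. Thus $\Phi$ is continuous, and it is odd by Eq.~(\ref{odd}).

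The hemisphere $y_0\geq0$ consists of $2^N$ copies of $S$, which carry the fields $\phi(\cdot\,;\omega^s)$ with $s_0=+$. Suppose that none of these fields vanishes on $\partial S$. By Borsuk's theorem, an odd map $S^{N-1}\to S^{N-1}$ has odd degree,\cite{Matousek} so $\Phi/|\Phi|$ has odd degree on the equator. This degree is a signed sum of the $2^N$ charges, and one of them must be odd.

For every $\omega$, therefore, the stated event occurs for at least one of the $2^N$ inputs $\omega^s$. Each of them has the same distribution as $\omega$, and the bound follows by averaging.
\end{proof}

The constant is optimal. Place independent, uniformly distributed unit vectors at the vertices and interpolate linearly. This is the geodesic rule, and it satisfies the hypothesis. It produces a zero with probability exactly $2^{-N}$, by Wendel's formula.\cite{Wendel} The familiar values $1/4$ for vortices and $1/8$ for monopoles are thus minima over all classical local rules. The passage from linear to arbitrary continuous maps is in the spirit of Gromov's overlap theorem.\cite{Gromov}

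Suppose now that the process has horizon $R$ and that $S$ has inradius $r>R$. The distances from a point of $S$ to the hyperplanes of the facets have area-weighted mean $r$, so one of them is at least $r$. For a point outside $S$, projection onto $S$ can only decrease the distance to a facet. Every input is therefore farther than $R$ from some facet, and Theorem \ref{thCl} applies. Averaging over translations of a regular simplex gives
\begin{equation}
n\geq\frac{1}{V_N\,(2R)^N},\qquad V_1=2,\quad V_2=3\sqrt3,\quad V_3=8\sqrt3,
\label{ncl}
\end{equation}
where $V_N$ is the volume of the regular $N$-simplex of unit inradius. The power of $R$ cannot be improved, since the geodesic rule on a triangulation of mesh $R$ leaves at most one zero per simplex.

Simplices more than $2R$ apart are independent. The number of defects therefore stochastically dominates a binomial variable, which is a rigorous, one-sided form of the model of Ref.~\refcite{GMC}. In particular, a cube of volume $V\gg R^N$ is free of defects with probability at most $\exp(-cV/R^N)$.

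\section{Kibble-Zurek scaling in the Ginzburg-Landau model}\label{secGL}

We next bound the horizon in the standard model of a thermal quench. On a periodic $D$-dimensional cubic lattice, let
\begin{equation}
d\phi_x=\big[\nabla^2\phi_x+\varepsilon(t)\phi_x-|\phi_x|^2\phi_x\big]dt+\sigma\,dB_x,
\qquad\varepsilon(t)=t/\tau_Q,
\label{gl}
\end{equation}
with $\phi=0$ at $t=-\tau_Q$. The $B_x$ are independent Brownian motions in $\mathbb{R}^N$, and the quartic coupling has been absorbed into $\sigma$. With the mean-field exponents $\nu=1/2$ and $z=2$, the KZM predicts $n\sim\tau_Q^{-N/4}$.

\begin{theorem}\label{thGL}
Fix $p>0$. There is $c=c(D,p)>0$ such that, for all sufficiently large $\tau_Q$, all $\sigma\in[\tau_Q^{-p},1]$ and all $t\in[0,\tau_Q]$,
\begin{equation}
n(t)\geq c\,\tau_Q^{-N/4}\Lambda^{-3N/4},\qquad
\Lambda=\max\{t^2/\tau_Q,\ \ln\tau_Q\},
\end{equation}
provided that the side of the lattice exceeds $c^{-1}\tau_Q^{1/4}\Lambda^{3/4}$.
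\end{theorem}

For weak noise the linearized theory places the saturation of the field at $t^2\sim\tau_Q\ln(1/\sigma)$, and gives the same power of $\tau_Q$.\cite{Lythe} The theorem retains this power at any fixed multiple of that time, where linearization is no longer justified.

\begin{proof}
{\it Moments.} By translation invariance, $m=\mathbb{E}|\phi_x|^4$ does not depend on $x$. H\"older's inequality then gives $\mathbb{E}\,|\phi_x|^2\phi_x\cdot\nabla^2\phi_x\leq0$. Since $\varepsilon,\sigma\leq1$, It\^o's formula yields
\[
\dot m\leq4m-4m^{3/2}+2(N+2)m^{1/2}.
\]
Hence $m\leq C$. The mean absolute values of $\phi_x$ and of the drift in Eq.~(\ref{gl}) are thus bounded by a constant $C_0$.

{\it Horizon.} For each site $x$, solve Eq.~(\ref{gl}) with the same noise in the cube $|y-x|_\infty<r$, setting the field to zero outside. Call the solution $\phi^{(x)}$, and put $\tilde\phi_x=\phi^{(x)}_x$. The interpolated field $\tilde\phi$ is odd in the noise and has horizon $R=\sqrt D(r+1)$.

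In the difference $\delta=\phi-\phi^{(x)}$ the noise cancels inside the cube. Moreover, $(|a|^2a-|b|^2b)\cdot(a-b)\geq0$ for all vectors $a,b$. It follows that $u_y=\mathbb{E}|\delta_y|$ satisfies
\[
\partial_tu\leq\nabla^2u+\varepsilon u
\]
in the cube, with $u\leq C_0$ outside and $u=0$ initially. For $0<\kappa\leq1$ we have $2(\cosh\kappa-1)\leq2\kappa^2$. Consequently
\[
w_y(t)=2C_0\exp\Big[\frac{\tau_Q}{2}\big(2\kappa^2+\varepsilon(t)\big)_+^2-\kappa r\Big]\sum_{i=1}^D\cosh\kappa(y_i-x_i)
\]
obeys the opposite differential inequality, and is at least $C_0$ on the boundary. The comparison principle gives $u\leq w$.

At the time $t$ of interest, $\varepsilon\leq(\Lambda/\tau_Q)^{1/2}\leq1$. Choose
\[
2\kappa^2=(\Lambda/\tau_Q)^{1/2},\qquad
r=\big\lceil\sqrt2\,(k+2)\,\tau_Q^{1/4}\Lambda^{3/4}\big\rceil,\qquad k=8(N+p+1).
\]
The exponent in $w$ is then at most $2\Lambda-(k+2)\Lambda$, so that
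\begin{equation}
\mathbb{E}|\phi_x(t)-\tilde\phi_x(t)|\leq C\tau_Q^{-k}.
\label{loc}
\end{equation}

{\it Stability of the zeros.} Let $f$ be a lattice $(N-1)$-simplex and let $0<\eta\leq1$. We claim that
\begin{equation}
\mathbb{P}\big(\min_f|\phi(t)|\leq\eta\big)\leq C\eta^{1/4}/\sigma .
\label{anti}
\end{equation}
At each of the $N$ vertices of $f$, put $G_x=\phi_x(t-\eta)+\sigma[B_x(t)-B_x(t-\eta)]$. Then $\mathbb{E}|\phi_x(t)-G_x|\leq C_0\eta$. Except with probability $C\eta^{1/4}$, all $N$ differences are at most $\eta^{3/4}$.

In that case the event in Eq.~(\ref{anti}) provides a convex combination of the $G_x$ of norm at most $2\eta^{3/4}$. One of its weights is at least $1/N$, so one $G_x$ lies within $2N\eta^{3/4}$ of the span of the others. Condition on $\phi(t-\eta)$ and on those other vectors. The component of $G_x$ along a unit normal to their span is Gaussian, with standard deviation $\sigma\eta^{1/2}$. This proves the claim.

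{\it Conclusion.} Let $S$ be a regular simplex of inradius $2R$, and let $S'$ be the union of the lattice simplices that meet it. There are at most $Cr^N\leq C\tau_Q^N$ of them. Take $\eta=\tau_Q^{-k/2}$. By Eqs.~(\ref{loc}) and (\ref{anti}), except with probability
\[
C\tau_Q^N\big(\tau_Q^{-k/2}+\tau_Q^{p-k/8}\big)\leq C/\tau_Q,
\]
we have $|\phi-\tilde\phi|\leq\eta$ throughout $S'$, and $|\phi|>\eta$ on all its $(N-1)$-simplices. The linear deformation of $\phi$ into $\tilde\phi$ then preserves the charge of every lattice simplex in $S'$. By Theorem \ref{thCl}, $\tilde\phi$ has a zero in $S$ with probability at least $2^{-N}$. Hence $\phi$ has a zero in $S'$ with probability at least $2^{-N}-C/\tau_Q$. Translation invariance gives $n\geq cr^{-N}$.
\end{proof}

\section{Quantum phase transitions}\label{secQ}

The proof of Theorem \ref{thCl} compares $2^N$ alternative histories of the same system. A quantum measurement has no such joint set of outcomes, and a different argument is needed. For $N=1$ it is the known one: the signs of $\phi$ at two points with disjoint past light cones are independent and unbiased, so they differ with probability $1/2$.\cite{BHV,BKKT} We take $N\geq2$.

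Consider a finite box in the cubic lattice, with distances measured in the maximum norm. Each site has a finite-dimensional Hilbert space, and the components of $\phi_x$ are commuting Hermitian operators on it. No constant below depends on the dimension of this space. Let $\gamma_a$, for $a=1,\dots,N-1$, be the rotation that reverses components $a$ and $N$. These half-turns generate an abelian group $\Gamma\subset SO(N)$ of order $2^{N-1}$. A unitary has {\it range} $R$ if conjugation by it, or by its inverse, enlarges the support of any operator by at most $R$. We assume the following.
\begin{itemize}
\item[(a)] Each site carries a unitary representation of $\Gamma$, under which $\phi_x$ transforms as a vector.
\item[(b)] The initial state $|\psi\rangle$ is a product over sites of joint eigenvectors of $\Gamma$.
\item[(c)] The evolution $U(t)$, $0\leq t\leq T$, is continuous, with $U(0)=1$. At all times it commutes with the global action of $\Gamma$ and has range $R$.
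\end{itemize}

Any circuit of symmetric local gates satisfies (c), since each gate can be switched on through its own powers. Ancillas are allowed. This covers symmetric mixed product states, by purification, and local covariant noise and measurements, by dilation. In particular, noncommuting components of an order parameter can be recorded in commuting pointers. No reflection symmetry is required. For bosons with a cutoff on the occupation, $\Gamma$ is generated by the number parity, and a Mott product state satisfies (b).

To make the charge well defined, we assume that in every joint eigenstate any $N$ vectors $\phi_x$ at distinct sites are linearly independent. An arbitrarily small perturbation ensures this. Add $N$ qubits to each site in the state $|+\rangle^{\otimes N}$, let $\gamma_a$ act on them as $\sigma^x_a\sigma^x_N$, and shift $\phi_{x,a}$ by $\eta_{x,a}\sigma^z_a$ with generic small coefficients $\eta_{x,a}$.

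\begin{theorem}\label{thQ}
Assume {\rm(a)--(c)}, and put $\ell=2R+1$. Let $Q$ be a lattice $N$-cube whose side is odd and greater than $2^N\ell$. For every integer $m$, the charge of $Q$ measured at time $T$ satisfies
\begin{equation}
\mathbb{P}(q\neq m)\geq\sin^2\frac{\pi}{2^{N+1}} .
\end{equation}
In particular, $n\geq(2^N\ell+1)^{-N}\sin^2(\pi/2^{N+1})$.
\end{theorem}

The probability exceeds $0.146$ for vortices and $0.038$ for monopoles. The idea is that $e^{2\pi isq}$ acts as a Thouless pump\cite{Thouless} when $s$ runs from $0$ to $1$, and so cannot leave the state almost unchanged for all $s$. We isolate the pumped quantity by a dimensional reduction modeled on that of Else and Nayak.\cite{ElseNayak}

\begin{proof}
Place the sites at half-integer coordinates, with $Q=[-L,L]^N$ and $L>2^{N-1}\ell$. Let $g_a$ apply $\gamma_a$ to every site with $x_a>0$. Define
\begin{equation}
V_0=U(t)^\dagger e^{2\pi is(q-m)}U(t),\qquad
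V_a=V_{a-1}\,g_a\,V_{a-1}^\dagger\,g_a,
\end{equation}
for $a=1,\dots,N-1$. All these operators commute with the global action of $\Gamma$.

{\it Localization.} The charge $q$ is a sum of commuting terms, one for each lattice simplex, so $V_0$ has range $\ell$. It follows that $V_a$ has range $2^a\ell$. Since $q$ depends only on the field on $\partial Q$, the support of $V_0$ lies within distance $R$ of $\partial Q$.

The support of $V_a$ is contained in that of $V_{a-1}$, because $g_a$ acts site by site. It is also contained in $x_a\geq-2^{a-1}\ell$, by the range of $V_{a-1}$. By the global symmetry, $V_a$ is unchanged if $g_a$ is replaced by the half-turn on $x_a<0$. Its support is therefore also contained in $x_a\leq2^{a-1}\ell$.

Thus $V_{N-1}$ is supported in two patches $B_\pm$, which surround the centers of the faces $x_N=\pm L$. Their distance is at least $2(L-R)$, which exceeds the range of $V_{N-1}$. Conjugation by $V_{N-1}$ therefore preserves the matrix algebra of each patch, and $V_{N-1}$ is a tensor product of unitaries on $B_+$ and $B_-$.

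Write $g=g_{N-1}=g_+\otimes g_-\otimes g_{\rm rest}$. The operator $J=V_{N-1}\,g=V_{N-2}\,g\,V_{N-2}^\dagger$ is a Hermitian involution. Hence
\begin{equation}
J=J_+\otimes J_-\otimes g_{\rm rest},
\end{equation}
where $J_\pm$ can be chosen to be Hermitian involutions, uniquely up to a common sign. On the rectangle $(s,t)\in[0,1]\times[0,T]$ there is a unique continuous choice with $J_+(0,t)=g_+$. At $s=1$ we have $V_0=1$, so $J_+(1,t)=\pm g_+$. By continuity, the sign does not depend on $t$.

{\it The sign.} We evaluate it at $t=0$, where every $V_a$ is a function of the field. For $b\in\{0,1\}^{N-1}$, let $\phi^b$ be the configuration obtained from $\phi$ by applying each $g_a$ with $b_a=1$. Then
\[
V_{N-1}=\exp\Big[2\pi is\sum_b(-1)^{|b|}q(\phi^b)\Big],\qquad|b|=\sum_ab_a .
\]
Write $q=\sum_F\Omega_F$. Here $F$ runs over the unit $(N-1)$-cubes of $\partial Q$, and $\Omega_F$ is the signed fraction of $S^{N-1}$ swept by $\phi/|\phi|$ on $F$. Each $\Omega_F$ is invariant under global rotations. If $F$ is not cut by the plane $x_a=0$, then $\Omega_F(\phi^b)$ is independent of $b_a$ and cancels from the sum. Only the two central cubes $F_\pm$ of the faces $x_N=\pm L$ remain, and they contribute
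\begin{equation}
h_\pm=\sum_b(-1)^{|b|}\,\Omega_{F_\pm}(\phi^b).
\label{hdef}
\end{equation}
Since $g_+h_+g_+=-h_+$, the operator $e^{2\pi ish_+}g_+$ is an involution, and it equals $J_+(s,0)$. The Appendix shows that $h_+\in\mathbb{Z}+\frac12$ for every configuration. Therefore $J_+(1,t)=-g_+$ for all $t$.

{\it The bound.} Set $t=T$, and take expectation values in $|\psi\rangle$. The real, continuous function $\langle J_+(s,T)\rangle$ runs from $\langle g_+\rangle=\pm1$ to $\mp1$, so it vanishes at some $s_*$. As $|\psi\rangle$ is a product state and an eigenvector of $g$, we obtain $\langle V_{N-1}\rangle=0$ at $s_*$.

For a unitary $A$, let $\theta(A)=\arccos{\rm Re}\langle A\rangle$. This is the distance between $|\psi\rangle$ and $A|\psi\rangle$ on the unit sphere. It satisfies $\theta(AA')\leq\theta(A)+\theta(A')$ and $\theta(g_aA^\dagger g_a)=\theta(A)$. Hence $\theta(V_a)\leq2\theta(V_{a-1})$, and at $s_*$ we have $\pi/2\leq2^{N-1}\theta(V_0)$. Finally,
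\[
1-2\,\mathbb{P}(q\neq m)\leq\mathbb{E}\cos[2\pi s_*(q-m)]=\cos\theta(V_0)\leq\cos\frac{\pi}{2^N}.
\]
The bound on $n$ follows by taking $m=0$ and tiling the plane with cubes.
\end{proof}

\subsection{Finite-time ramps and the control of defects}

Hamiltonian evolution has exponential tails outside its light cone, but they do not affect the conclusion. Let $H(t)$ be a sum of bounded, finite-range, $\Gamma$-symmetric terms with arbitrary time dependence. We use the Lieb-Robinson bound\cite{LR,BHV} in the following form. If an operator $O$ with support $X$ evolves for a time at most $T$, then dropping terms at distance $r$ or more from $X$ changes it in norm by at most $C|X|\,\|O\|e^{-\mu(r-vT)}$. The constants $C$, $\mu$ and $v$ can be taken the same for all subsets of the terms.

\begin{corollary}
Let a state prepared as in {\rm(a)--(c)}, with range $R_0$, evolve under $H(t)$ for a time $T$. In a sufficiently large system,
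\begin{equation}
n\geq c\,(1+R_0+vT)^{-N},
\label{nT}
\end{equation}
where $c$ depends only on $D$ and on the range and strength of the interactions.
\end{corollary}

\begin{proof}
We follow the block decomposition of Refs.~\refcite{Osborne} and \refcite{HHKL}. Let $w=A(1+R_0+vT)$, with $A$ a large constant. Let $Q$ be the smallest cube allowed by Theorem \ref{thQ} for $R=R_0+3^D\lceil w\rceil$. Drop all terms farther than $w$ from $Q$, which leaves $O(w^D)$ of them.

Cut the lattice by parallel hyperplanes a distance $w$ apart. Let $U_0$ be the evolution without the terms that cross a hyperplane. The remaining factor $U_0^\dagger U$ is generated by the crossing terms in the interaction picture. In the evolution of each crossing term, keep only the terms within $w/3$ of its hyperplane. This replaces $U$ by $U_0\prod_jU_{0,j}^\dagger U_j$, where $U_j$ and $U_{0,j}$ evolve the $j$th slab with and without its crossing terms.

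Repeat the step along the other axes. The result is a circuit of $3^D$ layers of symmetric gates of diameter at most $w$. The total error in any probability measured in $Q$ is at most $C(1+T)w^De^{-\mu w/6}$. For large $A$ this is less than half the bound in Theorem \ref{thQ}, which applies to the circuit.
\end{proof}

Equation (\ref{nT}) holds for nonintegrable systems, and for nonlinear, inhomogeneous or optimized ramps alike. It also holds in the presence of bounded local counterdiabatic terms, which can help only by increasing $v$.

For $z=1$ one has $v\hat t\propto\hat\xi$. Suppose, as the adiabatic stage of the KZM suggests, that the state at time $-\hat t$ has $R_0=O(\hat\xi)$. Applying Eq.~(\ref{nT}) from that time on gives, for every fixed $K$,
\begin{equation}
n(t)\geq c_K\,\tau_Q^{-N\nu/(1+\nu)},\qquad0\leq t\leq K\hat t .
\label{nKZ}
\end{equation}
This is the KZM power law, obtained with no assumption of frozen dynamics. Unlike Eq.~(\ref{nT}), it depends on the stated hypothesis about the state at $-\hat t$.

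\subsection{Entanglement can beat the geodesic rule}

The classical constant in Theorem \ref{thCl} is a Bell inequality, and it can be violated. Give the vertices of a triangle independent uniform phases $\theta_0,\theta_1,\theta_2$. Put $x=(\theta_1-\theta_0)/2\pi$ and $y=(\theta_2-\theta_1)/2\pi$. Vertex 1 also holds two copies of $L^2[0,1]$, neutral under the symmetry, in the state
\[
K^{-1/2}\sum_{j=1}^Ke_j\otimes e_{-j},\qquad e_p(u)=e^{2\pi ipu}.
\]
Edge 01 measures the first copy in the orthonormal basis $\{e_p:p\in x+\mathbb{Z}\}$, and advances the phase by $2\pi p$. Edge 12 does the same with the second copy and $p'\in y+\mathbb{Z}$. Such shifted Fourier bases are familiar from Bell tests in high dimension.\cite{CGLMP} Edge 20 follows the geodesic rule. The protocol is $U(1)$ symmetric, and no input reaches all three edges.

Let $w\in(-\frac12,\frac12)$ equal $x+y$ modulo 1; it is uniformly distributed. The winding number vanishes exactly when $p+p'=w$. The amplitude of the outcome $(p,w-p)$ is
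\[
K^{-1/2}\sum_{j=1}^K\langle e_p|e_j\rangle\langle e_j|e_{p-w}\rangle .
\]
As the distance from $p$ to both ends of $[1,K]$ grows, the sum tends to $\langle e_p|e_{p-w}\rangle$, by Parseval's identity. Its modulus is $|\sin(\pi w)/\pi w|$. Summing over $p$ and using Fatou's lemma, we find
\begin{equation}
\liminf_{K\to\infty}\mathbb{P}(q=0)\geq\int_{-1/2}^{1/2}\frac{\sin^2\pi w}{(\pi w)^2}\,dw>0.77 .
\end{equation}
The last step follows from $\sin^2u/u^2\geq1-u^2/3+2u^4/45-u^6/315$ for $|u|\leq\pi/2$. When $q=0$ the triangle can be filled without a zero. For large $K$, a vortex thus forms with probability below $0.23$, which no classical rule can achieve. The price is a large phase gradient along two of the edges.

\section{Winding numbers in loops}\label{secLoop}

For a superfluid ring of circumference $\mathcal C$, the KZM models the phase as a random walk with $\mathcal C/\hat\xi$ steps.\cite{Zurek,dCZ} One might hope to suppress the resulting winding number $\mathcal W$ by anticorrelating the steps. This cannot change the square-root law.

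\begin{theorem}\label{thW}
Assume {\rm(a)--(c)} on a ring of $\mathcal C$ sites, with $N=2$ and $\ell=2R+1$. Then
\begin{equation}
{\rm Var}\,\mathcal W\geq\frac1{16}\Big\lfloor\frac{\mathcal C}{4\ell}\Big\rfloor .
\end{equation}
\end{theorem}

\begin{proof}
Divide the ring into $\lfloor\mathcal C/\ell\rfloor$ cells. Mark in each a site whose $R$-neighborhood lies within the cell. We work in the Heisenberg picture. Let $u_j$ be the phase factor of $\phi$ at the $j$th marked site, and let $2\pi X_j$ be the phase accumulated from it to the next. The $X_j$ commute, their sum is $\mathcal W$, and $e^{2\pi iX_j}=u_{j+1}u_j^\dagger$.

Let $G_j$ be the half-turn on cell $j$. The operator $u_j$ is supported in cell $j$ and anticommutes with $G_j$. The operator $X_j$ is supported in cells $j$ and $j+1$, and commutes with $G_jG_{j+1}$. For a block $B$ of four consecutive cells, labeled $1,\dots,4$, it follows that
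\begin{align*}
J(s)&\equiv e^{2\pi is\mathcal W}G_2G_3\,e^{-2\pi is\mathcal W}\\
&=\big(e^{2\pi isX_1}G_2e^{-2\pi isX_1}\big)\otimes\big(e^{2\pi isX_3}G_3e^{-2\pi isX_3}\big).
\end{align*}
The first factor is Hermitian and changes sign under $s\to s+1$. Its expectation value therefore vanishes at some $|s_*|\leq1/2$. Thus $f(s)=\langle J(s)\rangle$ satisfies $|f(0)|=1$ and $f(s_*)=0$.

We now argue as for the Mandelstam-Tamm speed limit.\cite{MT} Let $P_B$ project onto the vectors that are orthogonal to the initial state on $B$ and equal to it elsewhere. Since $J$ is a unitary supported in $B$, we have $J\psi=f\psi+\chi$, with $P_B\chi=\chi$ and $\|\chi\|^2=1-f^2$. Hence
\[
|f'|=4\pi\,|{\rm Im}\langle\mathcal W\psi|\chi\rangle|\leq4\pi\,\|P_B\mathcal W\psi\|\sqrt{1-f^2}.
\]
Between $0$ and $s_*$, the function $\arcsin f$ changes by $\pi/2$. This requires $\|P_B\mathcal W\psi\|\geq1/4$. The projectors of disjoint blocks are orthogonal to each other and annihilate $\psi$, so ${\rm Var}\,\mathcal W\geq\sum_B\|P_B\mathcal W\psi\|^2$. There are $\lfloor\mathcal C/4\ell\rfloor$ such blocks.
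\end{proof}

\section{Symmetry breaking without monopoles}\label{secMono}

Our hypotheses refer to the action of the symmetry on the microscopic variables. The usual statement of the KZM asks only for a symmetric distribution of the order parameter, a finite correlation length and a nontrivial homotopy group. These conditions are not sufficient.

Triangulate $\mathbb{R}^3$ with mesh $R$. Place independent standard complex Gaussian spinors $\zeta\in\mathbb{C}^2$ at the vertices, interpolate them linearly, and set
\begin{equation}
\phi=\zeta^\dagger\vec\sigma\,\zeta\in\mathbb{R}^3,
\end{equation}
where $\vec\sigma$ denotes the Pauli matrices. This field has horizon $R$. Its distribution is invariant under all of $O(3)$, with rotations induced by $SU(2)$ and inversion by $\zeta\mapsto i\sigma^y\zeta^*$. However, the four spinors of a tetrahedron are almost surely linearly independent in $\mathbb{R}^4$. Hence $|\phi|=|\zeta|^2$ never vanishes. There are no monopoles, although $\pi_2(S^2)=\mathbb{Z}$.

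There is no conflict with the theorems. On the spinors, inversion has order four and the half-turns anticommute, so neither Eq.~(\ref{odd}) with an involution nor condition (a) is available. The construction is the standard spinor parametrization, known from hedgehog-free magnets,\cite{MV} and is an instance of removing an anomaly by extending the symmetry group.\cite{WWW} In gauge theories, a known way around the monopole estimate is confinement.\cite{LP} The present example shows that even for a global symmetry the vacuum manifold does not decide whether causality forces defects.

\section{Summary and Outlook}

The estimate of one defect per horizon is a rigorous lower bound for walls, vortices and monopoles, with the optimal power of the horizon. It requires locality and a suitable microscopic symmetry, but no geodesic rule, homogeneity or integrability. Classically, the geodesic rule gives the least possible probability of forming a defect. Quantum dynamics can lower this probability, but cannot change the power law. In the nonlinear Ginzburg-Landau model the bound has the KZM exponent.

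Several questions remain open. Our bounds are one-sided, and do not show that a given ramp attains them. Theorem \ref{thGL} loses a power of a logarithm and yields only the mean-field exponent. Equation (\ref{nKZ}) allows any $\nu$, but assumes $z=1$ and a bound on the horizon at the end of the adiabatic stage. We do not know whether the constant in Theorem \ref{thQ} is optimal, and we have not treated fermions or gauge fields. For a general interacting critical point, a proof of the KZM lower bound now requires only control of the horizon, $R\lesssim\hat\xi$.

\appendix{The half-integer solid angle}

We show that $h_+$ in Eq.~(\ref{hdef}) lies in $\mathbb{Z}+\frac12$. Put $k=N-1$, and identify $F_+$ with $[0,1]^k$. Let $Y$ be the closed curve $|u|+|v|=1$ in the plane. The torus $Y^k$ has coordinates $(u_a,v_a)$, and projects onto $F_+$ by $x_a=|v_a|$. It consists of $4^k$ cells, labeled by the signs $(-1)^{\alpha_a}$ of $u_a$ and $(-1)^{\beta_a}$ of $v_a$.

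To the cell $(\alpha,\beta)$ assign the following configuration. For each $a$, apply $\gamma_a^{\alpha_a}$ at the vertices of $F_+$ with $x_a=0$, and $\gamma_a^{\beta_a}$ at those with $x_a=1$. Then interpolate linearly. Where $v_a=0$ the result does not depend on $\beta_a$, and where $u_a=0$ it does not depend on $\alpha_a$. The cells therefore fit together into a continuous map $\Phi:Y^k\to\mathbb{R}^N$. By linear independence, $\Phi$ has no zeros.

The configuration on the cell $(\alpha,\beta)$ is a global rotation of $\phi^b$, with $b=\alpha+\beta$ modulo 2. The cell projects onto $F_+$ with orientation $(-1)^{|b|}$, up to an overall sign. Each $b$ occurs $2^k$ times, and so
\begin{equation}
\deg(\Phi/|\Phi|)=\pm2^kh_+ .
\label{deg}
\end{equation}

Let $\gamma_a$ act on the torus by $(u_a,v_a)\mapsto(-u_a,-v_a)$. This action of $\Gamma$ is free and preserves orientation, and $\Phi$ is equivariant. Any two equivariant maps without zeros have degrees that are congruent modulo $|\Gamma|=2^k$. This is a standard fact of equivariant degree theory (see, e.g., Ref.~\refcite{CCFH}), with a short proof. The linear homotopy between the maps is a section of an oriented rank-$N$ bundle over the $N$-manifold $(Y^k/\Gamma)\times[0,1]$. A generic perturbation in the interior has finitely many nondegenerate zeros. Each lifts to $2^k$ zeros of equal index, and the sum of all the indices is the difference of the degrees.

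It remains to evaluate one example. The map
\[
\Phi_0=(u_1,\dots,u_k,\ v_1v_2\cdots v_k)
\]
is equivariant and has no zeros. It meets the positive $N$th axis at the $2^{k-1}$ points where all $u_a=0$ and $\prod_av_a=1$. The local degree there is a fixed sign times $\prod_av_a$, so the total degree is $\pm2^{k-1}$. Comparison with Eq.~(\ref{deg}) gives $2^kh_+\equiv2^{k-1}$ modulo $2^k$, as required.

\end{document}
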